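\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\od}{\overline{\delta}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\title{Embedding loose trees by random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Lo proved that, for $k\ge4$, every large $k$-uniform hypergraph on $n$ vertices with minimum $(k-2)$-degree at least $(1/2+\gamma)\binom n2$ contains all spanning loose trees of bounded degree. We give a short proof of this theorem, in which the tree follows a branching random walk defined by a perfect fractional matching. The only outside results it needs are Azuma's inequality and the max-flow min-cut theorem.

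With one further lemma, the argument shows that for all $1\le\ell<k$ the minimum $\ell$-degree thresholds for spanning loose trees of bounded degree and for perfect matchings coincide, as conjectured by Pehova and Petrova. The image of the root may be prescribed, which answers a question of Chen and Lo.
\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS}, minimum degree $(1/2+\gamma)n$ forces a large $n$-vertex graph to contain each $n$-vertex tree of bounded degree. This paper concerns the corresponding statement for $k$-uniform hypergraphs, or \emph{$k$-graphs}.

A \emph{$k$-loose tree} is a $k$-graph that can be grown from a single edge by repeatedly adding an edge with one old vertex and $k-1$ new ones. Its order is therefore $1$ modulo $k-1$. We write $\Delta_1(T)$ for the largest number of edges of $T$ at a vertex. If $G$ is a $k$-graph on $n$ vertices, then $\delta_\ell(G)$ is the smallest number of edges that contain an $\ell$-set of vertices, and $\od_\ell(G)=\delta_\ell(G)/\binom n{k-\ell}$.

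Let $\delta^T_{k,\ell}$ be the infimum of all $\delta$ with the following property: for all $\gamma>0$ and $\Delta\in\mathbb N$ and all large $n$, each $n$-vertex $k$-graph $G$ with $\od_\ell(G)\ge\delta+\gamma$ contains each $n$-vertex $k$-loose tree $T$ with $\Delta_1(T)\le\Delta$. Define $\delta^{PM}_{k,\ell}$ in the same way for perfect matchings, with $n$ divisible by $k$. The work of Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} on tight trees gives $\delta^T_{k,k-1}=1/2$, and Pehova and Petrova~\cite{PP} proved that $\delta^T_{3,1}=5/9$. Both values agree with the perfect matching threshold.

\begin{conjecture}[Pehova and Petrova~\cite{PP}]\label{conj}
The thresholds $\delta^T_{k,\ell}$ and $\delta^{PM}_{k,\ell}$ are equal whenever $1\le\ell<k$.
\end{conjecture}

For $\ell=k-2$ and $k\ge4$, the matching threshold was found by Pikhurko~\cite{Pik} and the tree threshold by Chen and Lo~\cite{CL}.

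\begin{theorem}[Chen and Lo~\cite{CL}]\label{thm:main}
Let $k\ge4$. Then $\delta^T_{k,k-2}=\delta^{PM}_{k,k-2}=1/2$. Thus, given $\gamma>0$ and $\Delta\in\mathbb N$, if $n$ is large and $G$ is an $n$-vertex $k$-graph with $\od_{k-2}(G)\ge1/2+\gamma$, then every $n$-vertex $k$-loose tree $T$ with $\Delta_1(T)\le\Delta$ embeds into $G$.
\end{theorem}

The proof in~\cite{CL}, which is the only one we know of, combines absorption with the weak regularity lemma. Most of it is a structural analysis of the reduced graph, establishing two properties called reachability and rotatability. Our purpose is to give a short, self-contained proof that needs neither regularity nor this analysis. The value of $\ell$ matters only in the construction of a fractional matching, and a second construction gives Conjecture~\ref{conj} in full.

\begin{theorem}\label{thm:all}
If $1\le\ell<k$, then $\delta^T_{k,\ell}=\delta^{PM}_{k,\ell}$.
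\end{theorem}

In both theorems, one vertex of the tree can be sent to any chosen vertex of the host graph (see Theorem~\ref{thm:general}). Chen and Lo ask for this in the last section of~\cite{CL}.

Our method has the following sources. Cuckler and Kahn~\cite{CK} counted Hamilton cycles by joining short random walks whose steps are drawn from a perfect fractional matching. Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} carried this over to tight cycles. Closest to us is the work of Joos and Schrodt~\cite{JS}, who count spanning trees in graphs and digraphs using branching walks, and who finish their embeddings with a theorem of Kathapurkar and Montgomery~\cite{KM}. We finish instead with the vertex-switching form of absorption, which originates in~\cite{BHKMPP,BMPP} and was applied to loose trees in~\cite{PP,CL}. What we add is that such walks remove the need for reachability and rotatability, and that they produce the absorbers on their own.

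\textbf{Paper organization:} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:sketch} outlines the argument. In Section~\ref{sec:condition} we define smooth fractional matchings, state that they suffice for embedding trees, and deduce Theorems~\ref{thm:main} and~\ref{thm:all}. Sufficiency is proved in Sections~\ref{sec:random} and~\ref{sec:embed}, and the matchings are constructed in Section~\ref{sec:smooth}. Section~\ref{sec:remarks} contains two remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $k\ge2$ and $[n]=\{1,\dots,n\}$. Constants in a hierarchy $a\ll b\ll c$ are chosen from right to left, each sufficiently small in terms of those before it. Asymptotic notation refers to the order of the host graph tending to infinity, with all other parameters fixed. A \emph{homomorphism} between $k$-graphs is a vertex map that takes edges to edges, and it is an \emph{embedding} if it is injective. The \emph{link} $L(v)$ of a vertex $v$ is the family of $(k-1)$-sets that form an edge with $v$, and $\deg(J)$ is the number of edges containing a set $J$.

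\begin{proposition}\label{prop:degree}
Let $1\le\ell<k\le n$ and let $G$ be a $k$-graph on $n$ vertices.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{deg1} If $1\le j\le\min\{\ell,k-\ell\}$, then $\od_j(G)\ge\od_\ell(G)$.
\item\label{deg2} If $j\le k$, then a set of at most $\eta n/k$ vertices meets at most an $\eta$-fraction of the $j$-sets of vertices, and at most an $\eta$-fraction of the tuples in $V(G)^j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a $j$-set $J$ and count the pairs consisting of an $\ell$-set $S\supseteq J$ and an edge $e\supseteq S$. As $n-j\ge n-k+\ell$, this gives
\[
\deg(J)\binom{k-j}{\ell-j}\ge\od_\ell(G)\binom n{k-\ell}\binom{n-k+\ell}{\ell-j}=\od_\ell(G)\binom n{k-j}\binom{k-j}{\ell-j},
\]
which is~\ref{deg1}. Part~\ref{deg2} is a union bound.
\end{proof}

We also measure degrees into a subset. Let $S=(v_1,\dots,v_j)$ be a sequence of vertices with $j\in[k]$, and let $U\subseteq V(G)$ be non-empty. Define $d_U(S)$ to be the fraction of tuples $(v_{j+1},\dots,v_k)\in U^{k-j}$ for which $\{v_1,\dots,v_k\}\in E(G)$. The entries of $S$ need not lie in $U$. For $j=k$, the value is $1$ if $S$ forms an edge and $0$ otherwise. For $j<k$, we have
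\begin{equation}\label{eq:average}
d_U(S)=\frac1{|U|}\sum_{v\in U}d_U(S,v).
\end{equation}
Up to an error $O(1/|U|)$, the number $d_U(S)$ is the fraction of $(k-j)$-subsets of $U$ that form an edge with $S$.

\subsection{Structure of loose trees}

Let $T$ be a $k$-loose tree with root $r$. The \emph{depth} of a vertex is the number of edges on the path joining it to $r$. Each edge has a unique vertex of least depth, its \emph{top}, and its other vertices are \emph{children} of the top. Each vertex other than $r$ is a child in exactly one edge. We write $T(x)$ for the subtree formed by $x$ and its descendants. If $\Delta_1(T)\le\Delta$, then each vertex has at most $(k-1)\Delta$ children, so at most $(k\Delta)^h$ vertices have depth at most $h$.

We cut trees into pieces in the usual way (compare~\cite{CL,JS,PP}).

\begin{lemma}\label{lem:cut}
Let $m>(k\Delta)^3$, and let $T$ be a $k$-loose tree with root $r$, at least $m$ vertices and $\Delta_1(T)\le\Delta$. Then $T$ is an edge-disjoint union of $k$-loose trees $T_1,\dots,T_s$ with roots $r_1=r,r_2,\dots,r_s$ such that
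\begin{enumerate}[label=\rm(T\arabic*)]
\item\label{T1} $m\le|V(T_i)|\le2k\Delta m$ for all $i$;
\item\label{T2} for $i\ge2$, the trees $T_i$ and $T_1\cup\dots\cup T_{i-1}$ share exactly one vertex, namely $r_i$;
\item\label{T3} each $T_i$ has a vertex $x_i$, of depth $3$ in $T_i$, that belongs to no other piece.
\end{enumerate}
\end{lemma}
\begin{proof}
We obtain~\ref{T1} and~\ref{T2} by induction, with the extra property that $r_i$ has degree one in $T_1\cup\dots\cup T_{i-1}$ for $i\ge2$. If $|V(T)|\le2k\Delta m$, take $s=1$. Otherwise let $y$ be a deepest vertex with $|V(T(y))|\ge m$. Then $|V(T(y))|\le1+(k-1)\Delta m\le k\Delta m$, so $y\ne r$. Deleting the descendants of $y$ leaves a tree with at least $m$ vertices, in which $y$ has degree one. Decompose this tree and append $T(y)$ as the last piece.

Since $m>(k\Delta)^3$, each $T_i$ has a vertex $x_i$ of depth $3$ with a child in $T_i$. It lies in no earlier piece because $x_i\ne r_i$. It lies in no later piece because it has degree at least two in $T_i$, and so is not a later root.
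\end{proof}

\subsection{Concentration}

We use Azuma's inequality in the following form.

\begin{lemma}[Azuma~\cite{Azuma}]\label{lem:azuma}
For $i\in[t]$, let $Z_i$ be a random variable determined by the first $i$ rounds of a random process, with $|Z_i|\le K$. Suppose that, given any outcome of the first $i-1$ rounds, $Z_i$ has expectation at least a constant $a_i$. Then, for all $\lambda>0$,
\[
\Prob\Big(\sum_{i\in[t]}Z_i\le\sum_{i\in[t]}a_i-\lambda\Big)\le\exp\Big(-\frac{\lambda^2}{8K^2t}\Big).
\]
\end{lemma}

\section{Proof sketch of Theorem~\ref{thm:main}}\label{sec:sketch}

A perfect fractional matching gives a probability distribution on the edges at each vertex. To map a rooted loose tree into the host graph, we go down from the root, draw the image of each edge from the distribution at the image of its top, and place the $k-1$ children in a random order. Along any branch we see a symmetric random walk. Relative vertex degree above $1/2$ makes this walk mix quickly, so every vertex far from the root has an almost uniform image. In~\cite{CL}, each piece of the tree is steered into one chosen edge of a reduced graph, in a chosen orientation. Here each piece spreads over the whole host graph, so no steering is needed.

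We cut $T$ into pieces of order about $m$, a large constant, and embed them one at a time in this way. Each piece uses a new fractional matching, on the vertices that are still free. We stop when about $n/m^2$ vertices remain.

\noindent\textbf{Step 1: embed an almost spanning tree.} Free vertices are used up at almost equal rates on average, so the free set keeps the degree condition and the process can continue.

\noindent\textbf{Step 2: count absorbers.} Fix a vertex $w$ of $G$. For each early piece, with probability bounded below independently of $m$, the vertex $x_i$ lands in a given large set and could be moved to $w$. The number of such pieces has order $n/m$, which far exceeds $n/m^2$.

\noindent\textbf{Step 3: complete the embedding.} To add a missing edge, we move $k-1$ of the $x_i$ to free vertices and use the places they vacate.

\section{A sufficient condition for embedding spanning trees}\label{sec:condition}

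Let $H$ be a $k$-graph on $N$ vertices. A \emph{perfect fractional matching} of $H$ is a function $\omega:E(H)\to[0,1]$ with $\sum_{e\ni v}\omega(e)=1$ for every vertex $v$. We ask for two more properties. The first makes the walk mix, and the second keeps it from revisiting vertices.

\begin{defn}\label{defn:smooth}
A perfect fractional matching $\omega$ of $H$ is \emph{$(c,\eps)$-smooth} if
\begin{enumerate}[label=\rm(S\arabic*)]
\item\label{S1} $\omega(e)\ge c/\binom N{k-1}$ for every edge $e$;
\item\label{S2} $\sum_{e\ni u,v}\omega(e)\le\eps$ for all distinct vertices $u,v$.
\end{enumerate}
A number $\delta$ is \emph{$(k,\ell)$-admissible} if for every $\gamma>0$ there is $c\in(0,1)$ such that, for every $\eps>0$, all sufficiently large $k$-graphs $H$ with $\od_\ell(H)\ge\delta+\gamma$ have a $(c,\eps)$-smooth perfect fractional matching.
\end{defn}

\begin{theorem}\label{thm:general}
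Let $1\le\ell<k$ and let $\delta\ge1/2$ be $(k,\ell)$-admissible. Let $\gamma>0$ and $\Delta\in\mathbb N$, and let $n$ be sufficiently large. Suppose that $G$ is an $n$-vertex $k$-graph with $\od_\ell(G)\ge\delta+\gamma$ and that $T$ is an $n$-vertex $k$-loose tree with $\Delta_1(T)\le\Delta$. Then, for all $r\in V(T)$ and $v^*\in V(G)$, some embedding of $T$ into $G$ maps $r$ to $v^*$.
\end{theorem}

The next two lemmas are proved in Section~\ref{sec:smooth}. Only the first is needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:half}
If $k/2\le\ell<k$, then $1/2$ is $(k,\ell)$-admissible.
\end{lemma}

\begin{lemma}\label{lem:PM}
If $1\le\ell<k$, then $\delta^{PM}_{k,\ell}$ is $(k,\ell)$-admissible.
\end{lemma}

The lower bounds are well known (see~\cite{PP,CL}), and we include the argument for completeness.

\begin{proposition}\label{prop:lower}
If $1\le\ell<k$, then $1/2\le\delta^{PM}_{k,\ell}\le\delta^T_{k,\ell}$.
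\end{proposition}
\begin{proof}
Among $n$ vertices, fix a set $W$ whose size is odd and within $1$ of $n/2$. The $k$-sets that meet $W$ in an even number of vertices form a $k$-graph with no perfect matching. Each $(k-1)$-set lies in at least $n/2-k$ of its edges, so $\od_\ell\ge1/2-o(1)$. This gives the first inequality.

Given a loose tree with a perfect matching, attach an edge at a vertex of degree one, and then attach a further edge at each of the $k-1$ new vertices. The result has $k(k-1)$ more vertices and again has a perfect matching. Starting from a single edge, we obtain such a tree with $\Delta_1\le2$ for every order congruent to $k$ modulo $k(k-1)$. Now let $G$ be a large $k$-graph, of order divisible by $k$, with $\od_\ell(G)\ge\delta^T_{k,\ell}+\gamma$. We reach one of these orders by deleting the vertices of at most $k-2$ disjoint edges, which changes $\od_\ell$ by $o(1)$. What remains is spanned by one of our trees, so $G$ has a perfect matching.
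\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}]
If $k\ge4$, then $k-2\ge k/2$, so Lemma~\ref{lem:half} and Theorem~\ref{thm:general} give $\delta^T_{k,k-2}\le1/2$. With Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:main}. Using Lemma~\ref{lem:PM} and $\delta=\delta^{PM}_{k,\ell}\ge1/2$ instead, we obtain Theorem~\ref{thm:all}.
\end{proof}

\section{Random embedding lemma}\label{sec:random}

The following lemma embeds a single piece. Its two conclusions serve Steps~1 and~2, respectively.

\begin{lemma}\label{lem:random}
Let $1/N\ll\eps\ll1/m\ll\beta\ll c,\gamma,1/k,1/\Delta$ with $c,\gamma<1$. Let $H$ be a $k$-graph on $N$ vertices with $\od_1(H)\ge1/2+\gamma$ and a $(c,\eps)$-smooth perfect fractional matching $\omega$, and let $u\in V(H)$. Let $F$ be a $k$-loose tree with root $r$, at most $2k\Delta m$ vertices and $\Delta_1(F)\le\Delta$, and let $x\in V(F)$ have depth $3$. Then there is a random embedding $\psi$ of $F$ into $H$ with $\psi(r)=u$ and the following properties.
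\begin{enumerate}[label=\rm(E\arabic*)]
\item\label{E1} If $g:V(H)\to[-1,1]$ has sum zero, then $\Ex\sum_{y\in V(F)}g(\psi(y))\le m^{1-\beta}$.
\item\label{E2} Let $Y\subseteq V(H)$ with $|Y|\ge\gamma N$. For each $v\in Y$, let $E_v$ be a set of at least $\gamma\binom N{k-1}$ edges of $H$ containing $v$. Then, with probability at least $\beta$, we have $\psi(x)\in Y$ and $\psi(f)\in E_{\psi(x)}$ for all edges $f\ni x$ of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define a random homomorphism $\phi$. Set $\phi(r)=u$ and take the edges $f$ of $F$ in order of the depth of their tops. If the top of $f$ has image $v$, choose an edge $e\ni v$ with probability $\omega(e)$, and map the other vertices of $f$ to $e\setminus\{v\}$ by a uniformly random bijection. Given all earlier choices, each of these vertices goes to $z\ne v$ with probability
\[
P(v,z)=\frac1{k-1}\sum_{e\ni v,z}\omega(e).
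\]
Put $P(v,v)=0$. The matrix $P$ is symmetric with row sums $1$, and the image of a vertex of depth $h$ has distribution $P^h(u,\cdot)$.

Write $d=d_{V(H)}$ and $\rho=c^2\gamma$. Distinct vertices $v,z$ lie in $d(v,z)N^{k-2}/(k-2)!$ common edges, so~\ref{S1} gives $P(v,z)\ge c\,d(v,z)/N$. This also holds for $v=z$, when both sides vanish. Since $ab\ge a+b-1$ for $a,b\in[0,1]$, it follows from~\eqref{eq:average} that, for all vertices $v,v'$,
\begin{equation}\label{eq:twostep}
P^2(v,v')\ge\frac{c^2}{N^2}\sum_{z}d(v,z)d(v',z)\ge\frac{c^2}N\big(d(v)+d(v')-1\big)\ge\frac\rho N.
\end{equation}
We use this to prove slightly stronger forms of~\ref{E1} and~\ref{E2} for $\phi$.

For~\ref{E1} we use Doeblin's classical argument. By~\eqref{eq:twostep}, $P^2=\rho J+(1-\rho)Q$, where all entries of $J$ equal $1/N$ and $Q$ is doubly stochastic. If $g$ has sum zero, then $Jg=0$ and $Qg$ has sum zero. Hence $P^{2D}g=(1-\rho)^DQ^Dg$ for all $D\in\mathbb N$. Stochastic matrices do not increase the maximum norm, so $|\Ex g(\phi(y))|\le(1-\rho)^D$ whenever $y$ has depth at least $2D$. Take $D=\lfloor\ln m/(4\ln(k\Delta))\rfloor$. At most $(k\Delta)^{2D}\le\sqrt m$ vertices have smaller depth, and $(1-\rho)^D\le e^{-\rho D}\le m^{-2\beta}$. Therefore
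\begin{equation}\label{eq:phi1}
\Ex\sum_{y\in V(F)}g(\phi(y))\le\sqrt m+2k\Delta m^{1-2\beta}\le m^{1-\beta}/2.
\end{equation}

For~\ref{E2}, let $f_0$ be the edge in which $x$ is a child. Its top has depth $2$. So~\eqref{eq:twostep} shows that, for every edge $e$ of $H$ and every $v\in e$,
\[
\Prob\big(\phi(f_0)=e\text{ and }\phi(x)=v\big)=\sum_{z\in e\setminus\{v\}}P^2(u,z)\frac{\omega(e)}{k-1}\ge\frac\rho N\,\omega(e).
\]
Suppose that this event holds with $v\in Y$. The other edges at $x$ are then mapped independently, and each goes into $E_v$ with probability $\sum_{e'\in E_v}\omega(e')$. This sum is at least $c\gamma$ by~\ref{S1}. Summing over $v\in Y$ and $e\in E_v$, we see that $\phi$ has the property in~\ref{E2} with probability at least
\begin{equation}\label{eq:phi2}
|Y|\,\frac\rho N\,(c\gamma)^\Delta\ge2\beta.
\end{equation}

Finally, vertices that are mapped at the same time get distinct images, and by~\ref{S2} a vertex hits the image of a given earlier vertex with probability at most $\eps$. So $\phi$ fails to be injective with probability at most $\eps|V(F)|^2\le\sqrt\eps$. Let $\psi$ be $\phi$ conditioned on being injective. The conditioning changes each probability by at most $\sqrt\eps\le\beta$, and the expectation in~\eqref{eq:phi1} by at most $2\sqrt\eps\,|V(F)|\le1$. Thus~\eqref{eq:phi1} and~\eqref{eq:phi2} give~\ref{E1} and~\ref{E2}.
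\end{proof}

\section{From smooth matchings to embedding: proof of Theorem~\ref{thm:general}}\label{sec:embed}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $V=V(G)$. By decreasing $\gamma$, we may assume that $\od_\ell(G)\ge\delta+4\gamma$ and $\gamma\le2^{-k-1}$. Then $\od_1(G)\ge1/2+4\gamma$ by Proposition~\ref{prop:degree}\ref{deg1}. Let $c$ be the constant that Definition~\ref{defn:smooth} provides for $\gamma$, and let
\[
1/n\ll\eps\ll1/m\ll\beta\ll c,\gamma,1/k,1/\Delta.
\]

\medskip\noindent\textbf{Step 0: setting up.}
Take $T_i$, $r_i$ and $x_i$ for $i\in[s]$ from Lemma~\ref{lem:cut}. Put $N_0=n-1$ and $N_i=n-|V(T_1\cup\dots\cup T_i)|$, so that $m-1\le N_{i-1}-N_i<2k\Delta m$. Let $t$ be the largest index with $N_t\ge n/m^2$. Then $N_t\le2n/m^2$.

Call a set $U\subseteq V$ \emph{good} if $d_U(S)\ge\delta+2\gamma$ for every sequence $S$ of $\ell$ distinct vertices of $G$. We build a random embedding $\psi$ of $T_1\cup\dots\cup T_t$, starting with $\psi(r)=v^*$ and $U_0=V\setminus\{v^*\}$. Round $i\in[t]$ is as follows. If $U_{i-1}$ is not good, the process halts. Otherwise let $H_i$ be the subgraph of $G$ induced by $U_{i-1}\cup\{\psi(r_i)\}$. It has at least $n/m^2$ vertices, and
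\[
\od_1(H_i)\ge\od_\ell(H_i)\ge\delta+2\gamma-O(1/n)\ge\delta+\gamma.
\]
In particular, $H_i$ has a $(c,\eps)$-smooth perfect fractional matching. Extend $\psi$ to $T_i$ by Lemma~\ref{lem:random} with $(H,u,F,x)=(H_i,\psi(r_i),T_i,x_i)$, and let $U_i$ be the set of the $N_i$ vertices that are still unused.

\medskip\noindent\textbf{Step 1: embed an almost spanning tree.}

\begin{claim}\label{claim:run}
With probability $1-o(1)$, all $t$ rounds are carried out.
\end{claim}
\begin{proofclaim}
Fix a sequence $S$ of $\ell$ distinct vertices and put $j=k-\ell$. Let $Z_i=d_{U_i}(S)-d_{U_{i-1}}(S)$ if round $i$ is carried out, and $Z_i=0$ otherwise.

Condition on an outcome of the first $i-1$ rounds for which round $i$ is carried out. Write $U=U_{i-1}$, $N=N_{i-1}$ and $X=U\setminus U_i$. Define $g(v)=d_U(S,v)-d_U(S)$ for $v\in U$, and $g(\psi(r_i))=0$. By~\eqref{eq:average}, $g$ has sum zero on $V(H_i)$. As $|X|=O(1)$, only $O(N^{j-2})$ tuples in $U^j$ have more than one entry in $X$. Counting the tuples that form an edge with $S$, we get
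\[
(N-|X|)^jd_{U_i}(S)=N^jd_U(S)-jN^{j-1}\sum_{v\in X}d_U(S,v)+O(N^{j-2}).
\]
Now subtract $(N-|X|)^jd_U(S)=(N^j-j|X|N^{j-1})d_U(S)+O(N^{j-2})$ and divide by $(N-|X|)^j$. This gives
\[
Z_i=-\frac jN\sum_{v\in X}g(v)+O(n^{-2}).
\]
Hence $|Z_i|=O(1/n)$. By~\ref{E1} and $j<k$, the conditional expectation of $Z_i$ is at least $a_i=-km^{1-\beta}/N_{i-1}$. Both bounds also hold if round $i$ is not carried out. Since $N_{i-1}-N_i\ge m/2$,
\[
\sum_{i\in[t]}|a_i|\le2km^{-\beta}\sum_{i\in[t]}\frac{N_{i-1}-N_i}{N_{i-1}}\le2km^{-\beta}\ln\frac{N_0}{N_t}\le4km^{-\beta}\ln m\le\frac\gamma2.
\]
Lemma~\ref{lem:azuma} now shows that $\Prob(Z_1+\dots+Z_i\le-\gamma)\le e^{-\Omega(n)}$ for each $i\in[t]$. There are at most $n^{\ell+1}$ pairs $(S,i)$, so with probability $1-o(1)$ none of these events occurs. In that case every $U_i$ is good, because $d_{U_0}(S)\ge\delta+3\gamma$ for all $S$.
\end{proofclaim}

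\noindent\textbf{Step 2: count absorbers.}
Call a sequence $S$ of $j\in[k]$ vertices \emph{rich} if $d_V(S)\ge2^{-j}$. Every single vertex is rich, and a rich sequence of length $k$ forms an edge. For a rich sequence $S$ of length $j<k$, let $Y_S$ be the set of vertices $v$ such that $(S,v)$ is rich. By~\eqref{eq:average}, $2^{-j}\le|Y_S|/n+2^{-j-1}$, and so
\begin{equation}\label{eq:rich}
|Y_S|\ge2^{-k}n\ge2\gamma n.
\end{equation}
For such an $S$ and for $w\in V$, we say that an embedded vertex $x_i$ is an \emph{$(S,w)$-absorber} if
\[
\psi(x_i)\in Y_S\qquad\text{and}\qquad\psi(f\setminus\{x_i\})\cup\{w\}\in E(G)\ \text{ for all edges }f\ni x_i\text{ of }T.
\]

\begin{claim}\label{claim:absorb}
With probability $1-o(1)$, there are at least $N_t$ $(S,w)$-absorbers for every rich sequence $S$ of length less than $k$ and every $w\in V$.
\end{claim}
\begin{proofclaim}
Let $t_0=\lfloor\gamma n/(2k^2\Delta m)\rfloor$. The first $t_0$ pieces have at most $\gamma n/k$ vertices in total, so $t_0\le t$. By Proposition~\ref{prop:degree}\ref{deg2}, any set that misses at most $\gamma n/k$ vertices of $V$ is good. So the first $t_0$ rounds are always carried out.

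Fix $S$, $w$ and $i\le t_0$, and condition on the first $i-1$ rounds. By~\eqref{eq:rich}, the set $Y=Y_S\cap U_{i-1}$ has at least $\gamma n$ elements. For $v\in Y$, let
\[
E_v=\{W\cup\{v\}:W\in L(v)\cap L(w),\ W\subseteq U_{i-1}\},
\]
where the links are taken in $G$. As $\od_1(G)\ge1/2+4\gamma$, the two links share at least $8\gamma\binom n{k-1}$ sets. Thus $|E_v|\ge\gamma\binom n{k-1}$ by Proposition~\ref{prop:degree}\ref{deg2}. By~\ref{T3}, all edges of $T$ at $x_i$ belong to $T_i$. So~\ref{E2} shows that $x_i$ becomes an $(S,w)$-absorber with conditional probability at least $\beta$.

Apply Lemma~\ref{lem:azuma} to the indicators of these events. With probability $1-e^{-\Omega(n)}$, the number of $(S,w)$-absorbers is at least $\beta t_0/2\ge2n/m^2\ge N_t$. A union bound over the $O(n^k)$ pairs $(S,w)$ proves the claim.
\end{proofclaim}

\noindent\textbf{Step 3: complete the embedding.}
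Fix an embedding $\psi$ of $T_1\cup\dots\cup T_t$ as in Claims~\ref{claim:run} and~\ref{claim:absorb}. Absorbers always refer to this $\psi$. Starting from $\psi'=\psi$, we add the remaining edges of $T$ one by one, in such an order that each meets the current tree in one vertex. We keep $\psi'$ an embedding of the current tree that agrees with $\psi$ on $T_1\cup\dots\cup T_t$, except at those $x_i$ that we have declared \emph{spent}.

Let $\{y_1,\dots,y_k\}$ be the next edge, where $y_1$ is already embedded, and put $v_1=\psi'(y_1)$. Since $|V(T)|=n$, there are distinct vertices $w_2,\dots,w_k$ outside the image of $\psi'$. For $j=2,\dots,k$ in turn, pick an unspent $((v_1,\dots,v_{j-1}),w_j)$-absorber $z_j$, declare it spent, and put $v_j=\psi(z_j)$. Each sequence $(v_1,\dots,v_j)$ is then rich. Over the whole of Step~3 we spend one absorber for each of the $N_t$ missing vertices, so Claim~\ref{claim:absorb} always leaves us a choice. Now set
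\[
\psi'(z_j)=w_j\quad\text{and}\quad\psi'(y_j)=v_j\qquad\text{for }j=2,\dots,k.
\]

The new map is injective. By~\ref{T3}, $y_1$ is not among $x_1,\dots,x_t$, so it has not moved. The new edge is therefore mapped to $\{v_1,\dots,v_k\}$, which is an edge of $G$ because $(v_1,\dots,v_k)$ is rich. Again by~\ref{T3}, no edge of $T$ contains two of the $x_i$. So each edge $f\ni z_j$ is now mapped to $\psi(f\setminus\{z_j\})\cup\{w_j\}\in E(G)$, and all other edges keep their images. Hence $\psi'$ is still an embedding. At the end it embeds $T$, and $\psi'(r)=v^*$ as $r$ is never moved.
\end{proof}

\section{Smooth fractional matchings}\label{sec:smooth}

Perfect fractional matchings in which all weights have the same order of magnitude were found by Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} for $\ell=k-1$, using switchings. Kwan, Safavi and Wang~\cite{KSW} found them for all $\ell$, when $k$ divides the order, using spread measures. We give direct proofs of what we need.

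\subsection{Proof of Lemma~\ref{lem:half}}

As in the treatment of $\ell\ge k/2$ in~\cite{KSW}, we pass to a bipartite graph.

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $H$ be a $k$-graph on $N$ vertices with $\od_\ell(H)\ge1/2+\gamma$. Let $A=\binom{V(H)}\ell$ and $B=\binom{V(H)}{k-\ell}$, regarded as disjoint sets, and put $M=|A||B|$. Form a bipartite graph $\Gamma$ by joining $a\in A$ to $b\in B$ if $a\cup b\in E(H)$. Since $k-\ell\le\ell$, Proposition~\ref{prop:degree}\ref{deg1} shows that every vertex of $\Gamma$ is adjacent to at least a $(1/2+\gamma)$-fraction of the other side. We look for weights
\[
p:E(\Gamma)\to\Big[\frac\gamma M,\frac3{\gamma M}\Big]
\]
that sum to $1/|A|$ at each $a\in A$ and to $1/|B|$ at each $b\in B$.

First give each edge weight $\gamma/M$. Let $\sigma(a)\in[0,1/|A|]$ and $\sigma(b)\in[0,1/|B|]$ be the amounts still missing at $a$ and $b$, and extend $\sigma$ additively to sets. The totals $\sigma(A)$ and $\sigma(B)$ have a common value $\tau\ge1-\gamma$. Direct the edges of $\Gamma$ from $A$ to $B$, with capacity $2/(\gamma M)$ each. Add an arc of capacity $\sigma(a)$ from a source to each $a$, and an arc of capacity $\sigma(b)$ from each $b$ to a sink. A flow of value $\tau$ would supply the missing weight. By the max-flow min-cut theorem~\cite{FF}, such a flow exists if every cut has capacity at least $\tau$. That is, we need
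\begin{equation}\label{eq:cut}
\big(\tau-\sigma(A')\big)+\big(\tau-\sigma(B')\big)+\frac{2e_\Gamma(A',B')}{\gamma M}\ge\tau
\end{equation}
for all $A'\subseteq A$ and $B'\subseteq B$, where $e_\Gamma(A',B')$ counts the edges between $A'$ and $B'$.

If $|A'|\le(1-\gamma)|A|/2$ and $|B'|\le(1-\gamma)|B|/2$, then $\sigma(A')+\sigma(B')\le1-\gamma\le\tau$, and~\eqref{eq:cut} holds. So, by symmetry, assume that $|B'|>(1-\gamma)|B|/2$. Then each $a\in A$ has at least $\gamma|B|/2$ neighbours in $B'$. The last term on the left of~\eqref{eq:cut} is thus at least $|A'|/|A|\ge\sigma(A')$, and~\eqref{eq:cut} holds again. Hence $p$ exists.

For $e\in E(H)$, let $\omega(e)=\frac Nk\sum_{a\cup b=e}p(ab)$. Adjacent sets $a,b$ are disjoint, so every vertex $v$ satisfies
\[
\sum_{e\ni v}\omega(e)=\frac Nk\Big(\sum_{a\ni v}\frac1{|A|}+\sum_{b\ni v}\frac1{|B|}\Big)=\frac Nk\Big(\frac\ell N+\frac{k-\ell}N\Big)=1.
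\]
The sum defining $\omega(e)$ has $\binom k\ell$ terms, and $\frac N{kM}\binom k\ell=(1+o(1))/\binom N{k-1}$. For large $N$, we therefore have $\gamma/2\le\omega(e)\binom N{k-1}\le4/\gamma$ for all edges $e$. The lower bound is~\ref{S1} with $c=\gamma/2$. By the upper bound, the sums in~\ref{S2} are $O(1/N)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:PM}}

Here we repeatedly use that the expectation of a random perfect fractional matching is a perfect fractional matching. We obtain~\ref{S2} by averaging over random vertex subsets, an idea of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. We obtain~\ref{S1} by first setting aside a small random matching, as in~\cite{KSW}. We also need the bounded differences inequality~\cite{McD}: if $Z$ is a function of $N$ independent random variables, and changing one of them changes $Z$ by at most $K$, then $\Prob(|Z-\Ex Z|\ge\lambda)\le2\exp(-2\lambda^2/(K^2N))$.

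\begin{proof}[Proof of Lemma~\ref{lem:PM}]
Write $\delta=\delta^{PM}_{k,\ell}$ and fix $\gamma,\eps>0$. We prove three statements, each for all $k$-graphs $H$ whose order $N$ is sufficiently large.

\smallskip
(a) \emph{If $\od_\ell(H)\ge\delta+\gamma/4$, then $H$ has a perfect fractional matching.}
Delete a uniformly random set of $N-k\lfloor N/k\rfloor$ vertices, and take a perfect matching of the rest. All vertices are covered with the same probability. So a multiple of the expected indicator function of this matching is as required.

\smallskip
(b) \emph{If $\od_\ell(H)\ge\delta+\gamma/2$, then $H$ has a perfect fractional matching satisfying~\ref{S2} with $\eps/2$ in place of $\eps$.}
Colour the vertices independently and uniformly with $q=\lceil4/\eps\rceil$ colours. For a colour and an $\ell$-set $S$, consider the number of edges $e\supseteq S$ such that all of $e\setminus S$ has that colour. Its mean is $\deg(S)/q^{k-\ell}$, and recolouring one vertex changes it by at most $N^{k-\ell-1}$. By the bounded differences inequality and a union bound, with probability at least $1/2$ all these numbers are within $N^{k-\ell-1/3}$ of their means and all colour classes have size within $N^{2/3}$ of $N/q$. Condition on this event. Each class then induces a $k$-graph with $\od_\ell\ge\delta+\gamma/4$. Apply~(a) inside each class, give all other edges weight zero, and take the expectation. Two given vertices share a colour with conditional probability at most $2/q$, so the edges containing both get total weight at most $2/q\le\eps/2$.

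\smallskip
(c) \emph{If $\od_\ell(H)\ge\delta+\gamma$, then $H$ has a $(\gamma/(3k),\eps)$-smooth perfect fractional matching.}
Choose $h=\lfloor\gamma N/(2k^2)\rfloor$ disjoint $k$-sets of vertices uniformly at random, and let $\mathcal M$ consist of those that are edges. By Proposition~\ref{prop:degree}\ref{deg2}, we can apply~(b) to the subgraph induced by the vertices that $\mathcal M$ does not cover. Extend the resulting weights by $1$ on $\mathcal M$ and by $0$ elsewhere, and let $\omega$ be the expectation. For every edge $e$,
\[
\omega(e)\ge\Prob(e\in\mathcal M)=\frac h{\binom Nk}\ge\frac{\gamma}{3k\binom N{k-1}}.
\]
Two given vertices lie in a common edge of $\mathcal M$ with probability at most $(k-1)/(N-1)\le\eps/2$. Together with~(b), this gives~\ref{S2}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof of Theorem~\ref{thm:all} does not use the value of $\delta^{PM}_{k,\ell}$. That value has recently been determined, as a consequence of the solution of a conjecture of Feige. See Milojevi\'c and Sudakov~\cite{MS} for an account, and Han, Lu, Wang and Yuan~\cite{HLWY} for the exact thresholds. Combined with these results, Theorem~\ref{thm:all} reads
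\[
\delta^T_{k,\ell}=\max\Big\{\frac12,\ 1-\Big(1-\frac1k\Big)^{k-\ell}\Big\}\qquad\text{for all }1\le\ell<k.
\]

Chen and Lo~\cite{CL} also ask for the threshold for almost spanning loose trees, and in particular whether it can be below $1/2$. We leave this open. Our proof uses the bound $1/2$ for the absorbers, but also in the mixing estimate~\eqref{eq:twostep}, so a smaller threshold would call for a different reason for the walk to mix.

\begin{thebibliography}{99}

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{Azuma} K.~Azuma, \emph{Weighted sums of certain dependent random variables}, T\^ohoku Math. J. \textbf{19} (1967), 357--367.

\bibitem{BHKMPP} J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Universality for bounded degree spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{55} (2019), 854--864.

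\bibitem{BMPP} J.~B\"ottcher, R.~Montgomery, O.~Parczyk and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020), 422--447.

\bibitem{CL} Y.~Chen and A.~Lo, \emph{Embedding loose trees in $k$-uniform hypergraphs}, arXiv:2502.04783 (2025).

\bibitem{CK} B.~Cuckler and J.~Kahn, \emph{Hamiltonian cycles in Dirac graphs}, Combinatorica \textbf{29} (2009), 299--326.

\bibitem{FF} L.~R. Ford and D.~R. Fulkerson, \emph{Maximal flow through a network}, Canad. J. Math. \textbf{8} (1956), 399--404.

\bibitem{GGJKO} S.~Glock, S.~Gould, F.~Joos, D.~K\"uhn and D.~Osthus, \emph{Counting Hamilton cycles in Dirac hypergraphs}, Combin. Probab. Comput. \textbf{30} (2021), 631--653.

\bibitem{HLWY} J.~Han, H.~Lu, B.~Wang and F.~Yuan, \emph{Exact minimum $d$-degree thresholds for hypergraph perfect matchings}, arXiv:2608.21347 (2026).

\bibitem{JS} F.~Joos and J.~Schrodt, \emph{Counting oriented trees in digraphs with large minimum semidegree}, arXiv:2305.15101 (2023).

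\bibitem{KM} A.~Kathapurkar and R.~Montgomery, \emph{Spanning trees in dense directed graphs}, J. Combin. Theory Ser. B \textbf{156} (2022), 223--249.

\bibitem{KSS} J.~Koml\'os, G.~N. S\'ark\"ozy and E.~Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. \textbf{4} (1995), 241--255.

\bibitem{KSW} M.~Kwan, R.~Safavi and Y.~Wang, \emph{Counting perfect matchings in Dirac hypergraphs}, arXiv:2408.09589 (2024).

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{MS} A.~Milojevi\'c and B.~Sudakov, \emph{Perfect matchings in hypergraphs and Feige's inequality}, arXiv:2610.10380 (2026).

\bibitem{PSS} M.~Pavez-Sign\'e, N.~Sanhueza-Matamala and M.~Stein, \emph{Dirac-type conditions for spanning bounded-degree hypertrees}, J. Combin. Theory Ser. B \textbf{165} (2024), 97--141.

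\bibitem{PP} Y.~Pehova and K.~Petrova, \emph{Embedding loose spanning trees in $3$-uniform hypergraphs}, J. Combin. Theory Ser. B \textbf{168} (2024), 47--67.

\bibitem{Pik} O.~Pikhurko, \emph{Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree}, Graphs Combin. \textbf{24} (2008), 391--404.

\end{thebibliography}
\end{document}
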